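\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\p}{\mathfrak p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Nm}{\operatorname{N}}

\biboptions{sort&compress}

\begin{document}
\begin{frontmatter}
\title{Icosian mass formulas, short orbits, and lattices of rank $192$
that are not of $E$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

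\begin{abstract}
Steinberg's lattices with $\min(L\otimes L)<(\min L)^2$ come from the
Conway--Thompson mean value over unimodular lattices, and they begin in
rank $292$.  We average over unimodular icosian lattices instead, and use
three moments of the number of short vectors.  This yields an even
unimodular lattice of rank $192$ in which the vectors of norm less than
$14$ span a subspace of dimension at most $8$.  Stretching that subspace
gives an integral lattice $M$ of rank $192$ with
$\min(M\otimes M)<(\min M)^2$.  Hence lattices that are not of $E$-type in
Kitaoka's sense exist in every rank from $192$ on.  The same estimates give
even unimodular lattices of minimum at least $10$ in rank $128$ and at
least $12$ in rank $160$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Our starting point is Steinberg's example of a tensor product with
unexpectedly small minimum \cite[Ch.~II, \S9]{MH}.  Let $L$ be unimodular of
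rank $n$, with dual bases $e_i$ and $e_i^*$.  The tensor
\[
 \iota=\sum_i e_i\otimes e_i^*\in L\otimes L
\]
has norm $n$, while every nonzero split tensor $x\otimes y$ has norm at least
$(\min L)^2$.  The Conway--Thompson theorem supplies unimodular lattices of
minimum about $n/2\pi e$, and for $n\ge292$ the square of this minimum
exceeds $n$.

All lattices below are positive definite, and the norm of $x$ is $(x,x)$.
Following Kitaoka, $L$ is of \emph{$E$-type} if, for every lattice $M$,
all minimal vectors of $L\otimes M$ are split.  In that case
\begin{equation}\label{eq:mult}
 \min(L\otimes M)=\min L\cdot\min M .
\end{equation}
Kitaoka proved that every lattice of rank at most $43$ is of $E$-type
\cite{Kitaoka77,Kitaoka93}.  As far as we know, the question whether all
lattices of rank $n$ are of $E$-type has been left open for
$44\le n\le291$; see \cite{Coulangeon00,HavivRegev} for the problem and for
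its role in lattice constructions and in the complexity of the shortest
vector problem.  We answer it for $192\le n\le 291$.

\begin{theorem}\label{thm:main}
There is an even unimodular lattice $L$ of rank $192$ with $\min L\ge12$
whose vectors of norm $12$ span a subspace of dimension at most $8$.
There is an integral lattice $M$ of rank $192$ with
\[
 \min(M\otimes M)\le\frac{877}{882}\,(\min M)^2 .
\]
In particular, for every $n\ge192$ there is an integral lattice of rank $n$
that is not of $E$-type.
\end{theorem}

We do not determine the least rank in which $E$-type fails; it now lies
between $44$ and $192$.  The proof is by averaging and does not exhibit a
Gram matrix.  It involves no enumeration, and its only numerical inputs are
values of elementary functions and of the gamma function.

The Conway--Thompson argument can be run in the genus of even unimodular
lattices, where it succeeds as soon as the mean number of short vectors is
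below $2$.  The following table compares the first ranks it reaches with
the ranks obtained here.
\[
\begin{array}{l|ccc}
 &\min L\ge10&\min L\ge12&\text{failure of \eqref{eq:mult}}\\\hline
 \text{even genus, first moment}&136&176&240\\
 \text{icosian genus}&128&160&192
\end{array}
\]
The first two columns refer to even unimodular lattices.  We know of no
earlier examples with these minima in ranks $128$ and $160$.

In rank $192$ the mean number of vectors of norm $12$ is about $343$, so
the ordinary argument is far from applying.  A freely acting unit group
divides this number by its order, an idea used for sphere packings by Vance
\cite{Vance} and Venkatesh \cite{Venkatesh}.  The $120$ icosian units leave
about $2.86$ orbits, which is still too many.  Two further steps close the
gap.  First, we combine the first three moments of the number of orbits to
find a lattice with at most one.  Higher moments were used for real lattices
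by Rogers \cite{Rogers56} and Schmidt \cite{Schmidt}, and Siegel's formula in
higher degree was used by King \cite{King} to count unimodular lattices
without roots.  Second, we lengthen the remaining orbit by a change of
metric, as in Rogers' use of successive minima \cite{Rogers47}.  The orbit
spans only eight dimensions, so the norm of $\iota$ stays below $14^2$.

The icosian genus is set up in Section~\ref{sec:genus}, and
Section~\ref{sec:local} reduces its mean values to sums over Gram matrices.
These sums are estimated in Sections~\ref{sec:poisson} and~\ref{sec:planes}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:cubic}, and the two
smaller ranks are treated in Section~\ref{sec:smaller}.

\section{The icosian genus}\label{sec:genus}
Let $F=\Q(\sqrt5)$ and $\varphi=(1+\sqrt5)/2$.  Write $\Tr$ and $\Nm$ for
the trace and norm of $F/\Q$, and use superscripts $(1),(2)$ for the two real
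places, with $\varphi^{(1)}>0$.  The totally positive units of
$\Z[\varphi]$ are the powers of $\varphi^2$, and
\[
 \delta=\frac{5+\sqrt5}{10}
\]
is a totally positive generator of the inverse different.

The quaternion algebra $B=(-1,-1)_F$ is ramified only at the real places.
The icosian ring $\I$ is a maximal order of $B$, hence self-dual for the form
$\Trd(a\bar b)$.  Its elements of reduced norm one form a group $U$ of order
$120$ \cite[Ch.~8]{SPLAG}.

On the right $B$-space $V=B^r$ put
\[
 h(x,y)=\delta\sum_i\bar x_iy_i,\qquad
 (x,y)=\Tr\Trd h(x,y),\qquad
 Q(x)=\Tr h(x,x)=\tfrac12(x,x).
\]
Every $\I$-lattice $L$ in the Hermitian genus of $\I^r$ is even unimodular
of rank $8r$ over $\Z$.  The group $U$ preserves $Q$ and acts freely on
$L\setminus\{0\}$; an \emph{orbit} always means an orbit of $U$.  We write
$\E$ for the mean over the classes of this genus, each class being weighted
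by the inverse order of its unitary group.  Probabilities refer to the same
weights.

For a positive integer $m$ put
\begin{equation}\label{eq:a}
 k=4r,\qquad a_r(m)=\frac{(2\pi)^km^{k-1}}{\Gamma(k)},\qquad
 \lambda=\frac{a_r(m)}{120}.
\end{equation}
Thus $\lambda$ is the main term for the mean number of orbits with $Q=m$.
The three cases of interest are
\begin{equation}\label{eq:cases}
\begin{array}{c|ccc}
 (r,m)&(24,6)&(20,5)&(16,4)\\\hline
 a_r(m)&343.19\ldots&132.24\ldots&52.00\ldots\\
 \lambda\in&(2.859,\,2.861)&(1.10,\,1.11)&(0.43,\,0.44).
\end{array}
\end{equation}

The error terms will involve the following theta series.

\begin{lemma}\label{lem:theta}
On $\I\setminus\{0\}$ the even form $2\Tr\Nrd a$ has minimum $4$, attained
$120$ times.  The series $\theta(u)=\sum_{a\in\I}e^{-2u\Tr\Nrd a}$ satisfies
$\theta(1)<4.11$.
\end{lemma}
\begin{proof}
The totally positive integers of $F$ of trace at most $3$ are $1$ and
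$\varphi^{\pm2}$.  Hence the form takes the value $4$ on $U$, the value $6$
on the $240$ elements of $\varphi^{\pm1}U$, and is otherwise at least $8$.
Packing balls of radius one shows that it takes the value $2j$ at most
$(1+\sqrt{2j})^8$ times.  Therefore
\[
 \theta(\pi^2/5)\le1+120e^{-4\pi^2/5}+240e^{-6\pi^2/5}
 +\sum_{j\ge4}(1+\sqrt{2j})^8e^{-2\pi^2j/5}<1.054.
\]
The dual lattice is $\I/\sqrt5$, so the covolume is $25$.  Poisson summation
gives $\theta(1)=(\pi^4/25)\,\theta(\pi^2/5)<4.11$.
\end{proof}

\section{Siegel's formula and the local densities}\label{sec:local}
From now on $r\ge16$ and $1\le s\le3$.  Let $\T_s$ be the $\Z$-lattice of
Hermitian $s\times s$ matrices with entries in $\delta\I$.  It has rank
$2s(2s-1)$.  A tuple $X=(x_1,\ldots,x_s)\in L^s$ has Gram matrix
\[
 T(X)=\bigl(h(x_i,x_j)\bigr)\in\T_s ,
\]
which is totally positive definite exactly when the $x_i$ are independent
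over $B$.  An independent tuple is \emph{primitive} if
$\sum x_i\I=L\cap\sum x_iB$.  Let $R(L,T)$ be the number of tuples with Gram
matrix $T$, and let $R^*(L,T)$ be the number of primitive ones.

Give $(V\otimes\R)^s$ its Euclidean volume, and normalize the volume on
$\T_s\otimes\R$ so that $\T_s$ has covolume one.  Let $p_{r,s}$ be the
density of the image of the first volume under $X\mapsto T(X)$.  Write
$D(T)$ for the product of the $2s$ eigenvalues of $T^{(1)}$ and $T^{(2)}$.
By the quaternionic Wishart formula \cite[Ch.~XVI]{FK},
\begin{equation}\label{eq:wishart}
 p_{r,s}(T)=c_{r,s}\,D(T)^{2r-2s+1}
\end{equation}
on the totally positive cone, with $c_{r,s}$ constant, and $p_{r,s}=0$
elsewhere.

For a prime $\p$ of $F$, let $\beta_\p(T)$ be the analogous density of the
map $L_\p^s\to(\T_s)_\p$, both groups having Haar measure one.  Define
$\beta_\p^*(T)$ in the same way, restricting the source to primitive tuples.
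Siegel's formula for quaternion Hermitian forms \cite{Weil65,Weil82} states
that, for totally positive definite $T\in\T_s$,
\begin{equation}\label{eq:siegel}
 \E R(L,T)=p_{r,s}(T)\prod_\p\beta_\p(T),\qquad
 \E R^*(L,T)=p_{r,s}(T)\prod_\p\beta_\p^*(T).
\end{equation}
There is no further constant.  Indeed, the unitary group of $V$ is transitive
on the rational and on the adelic solutions of $T(X)=T$, and both this group
and the stabilizer of a solution have Tamagawa number one.

In our range the finite places are negligible.

\begin{proposition}\label{prop:local}
Put $\eta=10^{-10}$.  For every totally positive definite $T\in\T_s$,
\[
 (1-\eta)\,p_{r,s}(T)\le\E R^*(L,T)\le\E R(L,T)\le(1+\eta)\,p_{r,s}(T).
\]
\end{proposition}
\begin{proof}
Let $\mathfrak o$ be the completion of $\Z[\varphi]$ at $\p$, and let $q$ be
the order of its residue field.  Identify $\I_\p$ with
$\mathrm M_2(\mathfrak o)$, so that conjugation is the adjugate.  A vector of
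$L_\p\cong\I_\p^r$ is then a pair of columns in the standard symplectic
lattice $\mathfrak o^{2r}$.  A tuple $X$ becomes a family of $d=2s$ columns,
$T(X)$ becomes their alternating Gram matrix, and $(\T_s)_\p$ becomes the
set of all alternating $d\times d$ matrices over $\mathfrak o$.  The tuple is
primitive at $\p$ when its columns are independent modulo $\p$.

At such a tuple the Gram map is smooth, so $\beta_\p^*$ can be computed
modulo $\p$.  Once $j$ independent columns have been chosen, the next one is
subject to $j$ independent linear equations.  These have $q^{2r-j}$
solutions, of which at most $q^j$ lie in the span of the earlier columns.
Hence
\[
 \prod_{j=0}^{d-1}(1-q^{2j-2r})\le\beta_\p^*(T)\le1 .
\]

An arbitrary independent tuple is $X'g$ with $X'$ primitive and $g$ a
nonsingular integral matrix, unique up to $\mathrm{GL}_d(\mathfrak o)$ on the
left.  Multiplication by $g$ scales the measure on tuples by
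$|\det g|_\p^{2r}$ and the measure on alternating matrices by
$|\det g|_\p^{d-1}$.  Summing over Hermite normal forms gives
\[
 \beta_\p(T)\le\sum_g|\det g|_\p^{2r-d+1}
 =\prod_{j=0}^{d-1}(1-q^{j+d-1-2r})^{-1}.
\]
Each product has at most six factors, and every exponent of $q$ in them is at
most $-22$.  Since
$\sum_\p q^{-22}\le2\sum_{q\ge4}q^{-22}<2\cdot10^{-13}$, the assertion
follows from \eqref{eq:siegel}.
\end{proof}

Call $L$ \emph{exceptional} if it contains a vector with $0<Q(x)<m$ or a
vector with $h(x,x)=m\delta$.

\begin{lemma}\label{lem:exceptional}
In each case of \eqref{eq:cases}, the probability that $L$ contains a vector
with $0<Q(x)<m$ is less than $10^{-5}$.  In the first two cases, the
probability that $L$ is exceptional is less than $1/4000$.
\end{lemma}
\begin{proof}
The lattice $\T_1=\delta\Z[\varphi]$ has covolume $1/\sqrt5$ in $\R^2$.  For
totally positive $\alpha\in\T_1$ of trace $j$, we therefore have
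\[
 p_{r,1}(\alpha)
 =\frac{(2\pi)^k(\Nm\alpha)^{k/2-1}}{\sqrt5\,\Gamma(k/2)^2}
 =a_r(j)\,\frac{\kappa}{\sqrt5\,j}
   \Bigl(\frac{4\Nm\alpha}{j^2}\Bigr)^{k/2-1},
\]
where
\[
 \kappa=\frac{2\,\Gamma((k+1)/2)}{\sqrt\pi\,\Gamma(k/2)}
 \le\sqrt{2k/\pi}<8 .
\]
There are at most $\sqrt5\,j+1$ such $\alpha$, and $4\Nm\alpha\le j^2$.
Their total contribution is thus at most $12\,a_r(j)$.  In all three cases
$(1-1/m)^{k-1}<4\cdot10^{-8}$.  The mean number of orbits with $0<Q<m$ is
consequently at most
$(1+\eta)\cdot5\cdot12\cdot4\cdot10^{-8}\lambda<10^{-5}$.

For $\alpha=m\delta$ one has $4\Nm\alpha/m^2=4/5$, and $\kappa<\sqrt5\,m$.
In the first two cases the mean number of orbits with $h(x,x)=m\delta$ is
therefore at most $(1+\eta)(4/5)^{2r-1}\lambda<2\cdot10^{-4}$.
\end{proof}

\section{The sum over Gram matrices}\label{sec:poisson}
Put
\[
 S_{r,s}(m)=\sum_{\substack{T\in\T_s\\ \Tr T_{11}=\cdots=\Tr T_{ss}=m}}
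 p_{r,s}(T).
\]
By Proposition~\ref{prop:local}, this is essentially the mean number of
independent $s$-tuples of vectors with $Q=m$.  We show that it is close to
$a_r(m)^s$.

\begin{proposition}\label{prop:poisson}
Let $y=k/(2\pi m)$ and $\rho=r-s/2$, and put $K_1=1.2$, $K_2=5.6$,
$K_3=110$.  Then
\[
 \bigl|S_{r,s}(m)/a_r(m)^s-1\bigr|\le1.08^s\,(E_1+E_2+E_3+E_4),
\]
where
\begin{align*}
 E_1&=2s\Bigl(1+\frac5{2y^2}\Bigr)^{-\rho},&
 E_2&=120\binom s2\Bigl(1+\frac4{y^2}\Bigr)^{-\rho},\\
 E_3&=K_s\,e^5\Bigl(1+\frac5{y^2}\Bigr)^{-\rho},&
 E_4&=K_s\,y^{27}\,\frac{\Gamma(\rho-27/2)}{\Gamma(\rho)}.
\end{align*}
\end{proposition}
\begin{proof}
On $\T_s\otimes\R$ use the inner product
\[
 \langle A,T\rangle=\sum_{\sigma=1,2}\operatorname{Re}\operatorname{tr}
 \bigl(A^{(\sigma)}T^{(\sigma)}\bigr).
\]
The dual lattice $\T_s^*$ consists of the Hermitian matrices with entries in
$\I$.  Let $A\in\T_s\otimes\R$ have eigenvalues $\mu_1,\ldots,\mu_{2s}$ at the
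two places.  Diagonalizing $A$ in the Gaussian integral over
$(V\otimes\R)^s$ gives
\[
 G(A):=\int p_{r,s}(T)\,e^{-2\pi y\langle1,T\rangle-2\pi i\langle A,T\rangle}\,dT
 =\prod_{j=1}^{2s}(y+i\mu_j)^{-2r}.
\]
Since $\prod(1+\mu_j^2/y^2)\ge1+\sum\mu_j^2/y^2$, we have
\begin{equation}\label{eq:Gbound}
 |G(A)|\le y^{-ks}\bigl(1+\langle A,A\rangle/y^2\bigr)^{-r}.
\end{equation}
The density $p_{r,s}$ is continuous, and $2r$ exceeds the rank of $\T_s$.
Poisson summation therefore applies.  For $t\in\R^s$, viewed as the same
diagonal matrix at both places, it gives
\[
 \sum_{T\in\T_s}p_{r,s}(T)\prod_{j=1}^s e^{-2\pi(y+it_j)\Tr T_{jj}}
 =\sum_{A\in\T_s^*}G(t+A).
\]
Take the Fourier coefficient of index $(m,\ldots,m)$ and unfold the integral
along the diagonal matrices $\Z^s\subset\T_s^*$.  As $2\pi my=k$, the result
is
\begin{equation}\label{eq:unfold}
 S_{r,s}(m)=e^{ks}\sum_{A\in\T_s^*/\Z^s}
 \int_{\R^s}G(t+A)\,e^{2\pi im\sum t_j}\,dt .
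\end{equation}
For $A=0$ the integrand contains $\prod_j(y+it_j)^{-k}$, and Laplace
inversion shows that this term equals $a_r(m)^s$.

Represent each class by a matrix with diagonal entries $v_j\varphi$,
$v_j\in\Z$.  Then
\[
 \langle t+A,t+A\rangle=2\sum_j(t_j+v_j/2)^2+w(A),\qquad
 w(A)=\frac52\sum_jv_j^2+2\sum_{i<j}\Tr\Nrd A_{ij}.
\]
Integrating \eqref{eq:Gbound} over $t$, we obtain
\[
 \bigl|S_{r,s}(m)-a_r(m)^s\bigr|\le
 \Bigl(e^ky^{1-k}\sqrt{\pi/2}\Bigr)^s\,\frac{\Gamma(\rho)}{\Gamma(r)}
 \sum_{A\ne0}\bigl(1+w(A)/y^2\bigr)^{-\rho}.
\]
Stirling's inequality gives
$e^ky^{1-k}\sqrt{\pi/2}\le a_r(m)\sqrt r\,e^{1/(12k)}$, and log-convexity
gives $\Gamma(r)/\Gamma(\rho)\ge(r-2)^{s/2}$.  For $r\ge16$ the factor in
front of the sum is thus at most $1.08^s\,a_r(m)^s$.

It remains to bound the sum.  It is the expectation of $\Theta(u)-1$, where
$u>0$ has the gamma density $y^{2\rho}u^{\rho-1}e^{-y^2u}/\Gamma(\rho)$ and
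\[
 \Theta(u)=\sum_Ae^{-uw(A)}
 =\Bigl(\sum_{v\in\Z}e^{-5uv^2/2}\Bigr)^s\,\theta(u)^{\binom s2}.
\]
At $u=1$ the sum over $v$ is less than $1.165$, so Lemma~\ref{lem:theta}
gives $\Theta(1)\le K_s$.  The only nonzero values of $w$ below $5$ are $5/2$,
taken $2s$ times, and $4$, taken $120\binom s2$ times.  For $u\ge1$ the
remaining terms contribute at most $K_se^{-5(u-1)}$.  The form $w$ has rank
at most $27$, so Poisson summation shows that $u^{27/2}\Theta(u)$ is
increasing.  Hence, for all $u>0$,
\[
 \Theta(u)-1\le2s\,e^{-5u/2}+120\binom s2e^{-4u}
 +K_se^{-5(u-1)}+K_su^{-27/2}.
\]
The expectations of these four terms are $E_1,\ldots,E_4$.
\end{proof}

In all cases of \eqref{eq:cases} one has $y=8/\pi$.  We also need
$(r,m)=(16,5)$, where $y=32/(5\pi)$.  The table lists upper bounds for the
four terms and for the relative error
$\epsilon=|S_{r,s}(m)/a_r(m)^s-1|$.
\begin{equation}\label{eq:table}
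\begin{array}{ccc|llll|l}
 r&m&s&E_1&E_2&E_3&E_4&\epsilon\\\hline
 24&6&1&0.00095&0&0.00027&0.00001&0.0014\\
 24&6&2&0.00222&0.00191&0.00163&0.00006&0.007\\
 24&6&3&0.0040&0.0073&0.0425&0.0018&0.071\\\hline
 20&5&1&0.0035&0&0.0026&0.0005&0.008\\
 20&5&2&0.0082&0.0131&0.0160&0.0042&0.05\\
 20&5&3&0.015&0.050&0.418&0.161&0.82\\\hline
 16&4&1&0.013&0&0.026&0.328&0.4\\
 16&5&2&0.0034&0.0049&0.0059&0.0126&0.04
\end{array}
\end{equation}
Each $E_j$ is nondecreasing in $y$, so the last row also holds for
$(r,m,s)=(16,6,2)$.

\section{Planes spanned by short vectors}\label{sec:planes}
The sum $S_{r,3}$ counts only independent triples.  To compare it with the
second moment, we restrict the latter to pairs whose $B$-span contains
almost no other short vectors.

Call a pair $(x,x')$ with $Q(x)=Q(x')=m$ \emph{separated} if it is primitive
and
\begin{equation}\label{eq:separated}
 D\bigl(T(x,x')\bigr)>\frac9{16}\Bigl(\frac m2\Bigr)^4 .
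\end{equation}
This depends only on the two orbits.

\begin{lemma}\label{lem:plane}
The $B$-span of a separated pair contains at most four orbits with $Q=m$.
If $L$ is not exceptional, it contains exactly two.
\end{lemma}
\begin{proof}
Put $\xi=h(x,x)$ and $\xi'=h(x',x')$.  Both have trace $m$, hence norm at
most $(m/2)^2$.  At each place put
\[
 c_\sigma=\frac{|h(x,x')^{(\sigma)}|}{\sqrt{\xi^{(\sigma)}\xi'^{(\sigma)}}}<1,
 \qquad\text{so that}\qquad
 D=\Nm(\xi\xi')\,(1-c_1^2)(1-c_2^2).
\]
By primitivity, a lattice vector in the span is $z=xa+x'b$ with $a,b\in\I$.
Suppose that $Q(z)=m$.

Assume first that $ab\ne0$.  At each place,
\[
 h(z,z)^{(\sigma)}\ge
 2(1-c_\sigma)\sqrt{\xi^{(\sigma)}\xi'^{(\sigma)}}\,
 |a^{(\sigma)}|\,|b^{(\sigma)}| .
\]
Put $\nu=\Nm(\xi\xi')^{1/4}\le m/2$ and $\tau=\sqrt{(1-c_1)(1-c_2)}$.  The
integers $\Nm\Nrd a$ and $\Nm\Nrd b$ are at least one, so the
arithmetic--geometric mean inequality gives $m\ge4\nu\tau$.  The same
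inequality gives $(1+c_1)(1+c_2)\le(2-\tau)^2$.  Therefore
\[
 \sqrt D\le\nu\tau(2\nu-\nu\tau)\le\nu\tau(m-\nu\tau)\le\frac{3m^2}{16},
\]
which contradicts \eqref{eq:separated}.

By symmetry we may now take $b=0$.  Condition \eqref{eq:separated} implies
$\Nm\xi>\frac9{16}(m/2)^2$, whereas
\[
 \Nm\xi\cdot\Nm\Nrd a=\Nm h(z,z)\le(m/2)^2 .
\]
Hence $\Nrd a$ is a unit, and $a\in\varphi^jU$ for some $j$.  If $j=0$, then
$z$ is in the orbit of $x$.  Otherwise $\Tr(\varphi^{2j}\xi)=\Tr\xi$ forces
\[
 \xi^{(2)}=\varphi^{2j}\xi^{(1)},\qquad
 \Nm\xi=\frac{m^2}{(\varphi^j+\varphi^{-j})^2}.
\]
The first equation determines $j$ from $x$.  For $|j|\ge2$ the second gives
$\Nm\xi\le\frac49(m/2)^2$, which is too small.  For $j=\pm1$, one of $h(x,x)$
and $h(z,z)$ equals $m\delta$.  Thus the line $xB$ contains at most one
further orbit with $Q=m$, and it contains one only if $L$ is exceptional.
The same holds for $x'B$.
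\end{proof}

Few Gram matrices violate \eqref{eq:separated}.  We see this by comparing
rank $r$ with rank $16$.

\begin{lemma}\label{lem:tilt}
Let $S'$ be the part of $S_{r,2}(m)$ coming from matrices with
$D(T)\le\frac9{16}(m/2)^4$.  Then $S'/a_r(m)^2$ is less than $0.001$ for
$(r,m)=(24,6)$, and less than $0.035$ for $(r,m)=(20,5)$.
\end{lemma}
\begin{proof}
At one real place, integration over the off-diagonal entry and then over the
diagonal gives
\[
 \int_{T>0}(\det T)^{2r-3}e^{-2\pi\operatorname{tr}T}\,dT
 =\pi^2\,\Gamma(2r)\,\Gamma(2r-2)\,(2\pi)^{-4r}.
\]
Since $\int p_{r,2}(T)e^{-2\pi\langle1,T\rangle}dT=1$, the constant in
\eqref{eq:wishart} is
\[
 c_{r,2}=C\,\frac{(2\pi)^{8r}}{\Gamma(2r)^2\,\Gamma(2r-2)^2},
\]
with $C$ independent of $r$.  By \eqref{eq:a} and the duplication formula,
\[
 \frac{p_{r,2}(T)}{a_r(m)^2}
 =\Bigl(\frac{g(r)}{g(16)}\Bigr)^2
  \Bigl(\frac{D(T)}{(m/2)^4}\Bigr)^{2(r-16)}
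  \frac{p_{16,2}(T)}{a_{16}(m)^2},
 \qquad g(r)=\frac{\Gamma(2r+\frac12)}{\Gamma(2r-2)} .
\]
Bernoulli's inequality gives
\[
 \frac{g(r)}{g(16)}=\prod_{j=32}^{2r-1}\frac{j+\frac12}{j-2}
 \le\prod_{j=32}^{2r-1}\Bigl(\frac{j-1}{j-2}\Bigr)^{5/2}
 =\Bigl(\frac{r-1}{15}\Bigr)^{5/2}.
\]
Summing over $T$ and using the last row of \eqref{eq:table}, we obtain
\[
 \frac{S'}{a_r(m)^2}\le
 1.04\,\Bigl(\frac{r-1}{15}\Bigr)^5\Bigl(\frac9{16}\Bigr)^{2(r-16)} .
\]
This is less than $0.0009$ for $r=24$ and less than $0.035$ for $r=20$.
\end{proof}

\section{The cubic inequality and the tensor square}\label{sec:cubic}
Let $N_1$ be the number of orbits in $L$ with $Q=m$.  Among these orbits, let
$N_2$ be the number of ordered separated pairs and $N_3$ the number of
ordered triples that are independent over $B$.  Proposition~\ref{prop:local}
gives
\begin{equation}\label{eq:moments}
\begin{gathered}
 \E N_1\le(1+\eta)\frac{S_{r,1}(m)}{120},\qquad
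 \E N_3\le(1+\eta)\frac{S_{r,3}(m)}{120^3},\\
 \E N_2\ge(1-\eta)\frac{S_{r,2}(m)-S'}{120^2}.
\end{gathered}
\end{equation}

We use two cubics of the form
$P(n)=n(n-1)(n-2)-b_2n(n-1)+b_1n-b_0$:
\begin{equation}\label{eq:cubics}
\begin{array}{c|c|c|c}
 (r,m)&P(n)&(b_2,b_1,b_0)&n_0\\\hline
 (24,6)&(n-2)(n-5)(n-6)&(10,40,60)&2\\
 (20,5)&(n-1)(n-3)(n-4)&(5,12,12)&1.
\end{array}
\end{equation}
In both rows $P(n)\ge0$ for integers $n\ge n_0$, and $P(n)\ge-60$ for all
integers $n\ge0$.

\begin{lemma}\label{lem:cubic}
For either row of \eqref{eq:cubics}, put $f=N_3-b_2N_2+b_1N_1-b_0$.  If
$\E f<-1/10$, then some lattice in the genus is not exceptional and has
$N_1<n_0$.
\end{lemma}
\begin{proof}
Write $n=N_1$.  Put $\ell=4$ if $L$ is exceptional and $\ell=2$ otherwise.
By Lemma~\ref{lem:plane}, each separated pair extends to at least $n-\ell$
independent triples.  Hence
\[
 f\ge(n-\ell-b_2)N_2+b_1n-b_0 .
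\]
If $n\ge\ell+b_2$, the right side is positive.  If $n<\ell+b_2$, then
$n\le13$, and $N_2\le n(n-1)$ gives
\[
 f\ge P(n)-(\ell-2)\,n(n-1).
\]
Thus $f\ge-400$ for every $L$, and $f\ge0$ when $L$ is not exceptional and
$n\ge n_0$.  If the conclusion failed, Lemma~\ref{lem:exceptional} would give
$\E f\ge-400/4000$.
\end{proof}

\begin{proposition}\label{prop:192}
For $r=24$, some lattice in the genus has no vector with $0<Q(x)<6$ and at
most one orbit with $Q=6$.
\end{proposition}
\begin{proof}
From \eqref{eq:moments}, \eqref{eq:table} and Lemma~\ref{lem:tilt},
\[
 \E N_1\le1.002\,\lambda,\qquad
 \E N_2\ge0.991\,\lambda^2,\qquad
 \E N_3\le1.072\,\lambda^3 .
\]
Since $2.859<\lambda<2.861$,
\[
 \E f\le1.072\,\lambda^3-9.91\,\lambda^2+40.08\,\lambda-60
 <25.11-80.99+114.67-60<-1 .
\]
Now apply Lemma~\ref{lem:cubic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the lattice of Proposition~\ref{prop:192}.  It is even unimodular
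of rank $192$ and has minimum at least $12$.  Its vectors of norm $12$, if
there are any, lie in one $B$-line.  Their real span $W$ therefore has
dimension at most $8$.

The orthogonal projection $\Pi$ onto $W$ is rational.  Let $M$ be the group
$L$ with the form
\[
 (x,x')_M=(x,x')+\tfrac16(\Pi x,x').
\]
Vectors of norm $12$ acquire norm $14$, and no norm decreases.  Hence
$\min M\ge14$.

Because $L$ is unimodular, the tensor $\iota$ lies in $M\otimes M$.  It
equals $\sum_j f_j\otimes f_j$ for any basis $f_j$ of $L\otimes\R$ that is
orthonormal for the original form.  Choose such a basis adapted to $W$.  The
norm of $\iota$ in $M\otimes M$ is then at most
\[
 184+8\Bigl(\frac76\Bigr)^2=\frac{1754}9=\frac{877}{882}\cdot14^2 .
\]
Multiplying the form by a common denominator makes $M$ integral and preserves
the asserted inequality.  For $n>192$, add $n-192$ orthogonal generators of
norm $\min M$.  The minimum is unchanged, and the tensor square still
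contains $\iota$.
\end{proof}

\section{\texorpdfstring{The ranks $128$ and $160$}{The ranks 128 and 160}}\label{sec:smaller}
In the other two cases of \eqref{eq:cases} the mean number of short orbits is
smaller, and all of them can be avoided without changing the metric.

\begin{proposition}\label{prop:smaller}
There are even unimodular lattices of rank $128$ and minimum at least $10$,
and of rank $160$ and minimum at least $12$.
\end{proposition}
\begin{proof}
Take $(r,m)=(16,4)$.  By \eqref{eq:moments} and \eqref{eq:table},
$\E N_1\le1.41\lambda<0.63$.  Together with Lemma~\ref{lem:exceptional}, this
shows that the probability of a vector with $0<Q(x)\le4$ is less than one.
Some lattice of rank $128$ in the genus therefore has minimum at least $10$.

Take $(r,m)=(20,5)$.  Here $\lambda>1$, so the first moment is not enough.
From \eqref{eq:moments}, \eqref{eq:table} and Lemma~\ref{lem:tilt},
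\[
 \E N_1\le1.01\,\lambda,\qquad
 \E N_2\ge0.91\,\lambda^2,\qquad
 \E N_3\le1.83\,\lambda^3 .
\]
With the second cubic of \eqref{eq:cubics} and $1.10<\lambda<1.11$,
\[
 \E f\le1.83\,\lambda^3-4.55\,\lambda^2+12.12\,\lambda-12
 <2.51-5.50+13.46-12<-1 .
\]
Lemma~\ref{lem:cubic} gives a lattice of rank $160$ with no vector satisfying
$0<Q(x)\le5$.  Its minimum is at least $12$.
\end{proof}

These two lattices give no further case of Theorem~\ref{thm:main} by
Steinberg's argument, since $10^2<128$ and $12^2<160$.  The next candidate
below rank $192$ is rank $184$, where the mean number of orbits of norm $12$
exceeds $100$ and three moments no longer suffice.

\end{document}
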